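# Operations on Milnor–Witt K-theory by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wittich classified the operations from the Milnor–Witt K-theory sheaf $\underline K^{MW}_n$ to an $\mathbb N$-graded homotopy algebra. We give a short proof, modelled on Gauss's interpolation formula. It works for every homotopy module over every perfect field.

## 1. The theorem

Let $k$ be a perfect field and $n\ge1$. Write $K_*=\underline K^{MW}_*$, and let $M=\bigoplus_{m\in\mathbb Z}M_m$ be a homotopy module over $k$. An *operation* is a morphism $K_n\to M$ of sheaves of sets on smooth $k$-schemes. A *symbol* is a product $[u_1]\cdots[u_n]$ of exactly $n$ factors. Put
$$\rho=[-1],\qquad e=\rho^n,\qquad h=2+\eta\rho .$$
Let $\delta=1$ if $n$ is odd and $\delta=0$ if $n$ is even. Call a finite or infinite sequence $(a_0,a_1,\dots)$ in $M(k)$ *admissible* if $\delta h\,a_l=0$ for all $l\ge2$.

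The divided power $\lambda_l$, constructed in Lemma 1, sends a sum of symbols to their $l$-th elementary symmetric function. For $l\ge2$ it is defined modulo $\delta h$. Set $\sigma_0=1$, and for $l\ge1$ set
$$\sigma_l(x)=\lambda_l\Big(x+\Big\lfloor\frac{l-1}2\Big\rfloor e\Big)=\sum_{j=0}^{\lfloor (l-1)/2\rfloor}\binom{\lfloor (l-1)/2\rfloor}{j}e^j\lambda_{l-j}(x).\tag{1}$$
This is Wittich's $\sigma^n_l$, given by the first of his two expressions in [W, §8]. (In the second, the exponent $n(l-j)$ should read $nj$.)

**Theorem.** *The map $(a_l)\mapsto\sum_{l\ge0}\sigma_l\,a_l$ is an isomorphism from the group of admissible infinite sequences onto the group of operations $K_n\to M$. The sum is finite on each section.*

*The operation takes values in $M_d$ (respectively $M_{\ge d}$) if and only if every $a_l$ lies in $M_{d-nl}(k)$ (respectively $M_{\ge d-nl}(k)$). If $M$ is a homotopy algebra, the map is an isomorphism of filtered right $M(k)$-modules.*

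### Earlier work

Vial [V] described the uniformly bounded operations on Milnor K-theory by divided powers. Garrel [G] classified the Witt and mod 2 cohomological invariants of $I^n$, and introduced the binomial combinations on the right of (1).

The best result and proof I know are those of Wittich [W, Theorem 8.5]. He proves the theorem when $\operatorname{char}k\ne2$ and $M$ is an $\mathbb N$-graded homotopy algebra. His proof occupies [W, §§6–8] and follows Garrel's strategy. After constructing the divided powers, he classifies the operations on symbols and develops a calculus of two shift operators. He then argues by induction modulo each step of the filtration of $M$, and concludes because the filtration is separated.

### What is new

The proof below needs no shift operators and no induction along a filtration of the target. It rests on the identity
$$[a]+[-a^{-1}]=[-1].$$
This shows that every element of $K_n(F)$ becomes a sum of symbols, with no minus signs, after adding a multiple of $e$. On sums of $r$ symbols, an operation can be read off from one element of $M(\mathbb G_m^{nr})$. Since $\sigma_l$ is a translate of $\lambda_l$, a triangular change of basis finishes the proof. The construction of the divided powers is also shorter: it reduces to one power series identity.

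The hypotheses on the grading, the ring structure and the characteristic all disappear. In particular, $M=K_*$ is allowed. So the operations $K_n\to K_d$ of [W, Corollary 8.9] are obtained directly, without the pullback square that depends on the Milnor conjecture.

The model is Gauss's formula, which writes any function on $\mathbb Z$ uniquely as $\sum_l\binom{x+\lfloor (l-1)/2\rfloor}{l}a_l$ by interpolating at $0,1,-1,2,-2,\dots$. Evaluating at a generic sum and using its symmetry, as in Lemma 3, is a method of Serre [GMS] and Vial [V]. Series of the shape used in Lemma 1 occur for Pfister forms in [G, §1].

## 2. Standard facts

Fields are finitely generated over $k$. Sheaves are evaluated on fields and local rings by the usual colimits. We use three foundational facts.

**(A) The ring $K_*(F)$** [Mo, §3.1]. It is generated by a central element $\eta$ of degree $-1$ and elements $[a]$ of degree $1$, for $a\in F^\times$. The relations are
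$$[a][1-a]=0\ \ (a\neq1),\qquad [ab]=[a]+[b]+\eta[a][b],\qquad \eta h=0 .$$
The group $K_n(F)$ is generated by symbols. With $\epsilon=1-h$, one has
$$[1]=0,\qquad [a][-a]=0,\qquad [a][a]=\rho[a],\qquad \epsilon^2=1,$$
and $xy=\epsilon^{ij}yx$ for $x,y$ of degrees $i,j$.

It follows that $1-\epsilon^n=\delta h$. Also $h\rho=[(-1)(-1)]=0$, so $\epsilon\rho=\rho$ and $\rho$ is central. Call any product of letters $[a]$ a *word*. Moving a letter within a word costs a power of $\epsilon$, which $\rho$ absorbs. Hence
$$[a]w=w[a]=\rho w\quad\text{if the letter }[a]\text{ occurs in the word }w.\tag{2}$$

**(B) Fields and sheaves** [Mo, §2.1, Theorems 2.11 and 3.22]. The sheaves $K_n$ and $M$ are unramified. In particular, sections over an irreducible smooth scheme inject into those over its function field.

Let $\mathcal O$ range over the local rings of smooth varieties at points of codimension one, and let $\kappa$ be the residue field. An operation is the same as a natural family of maps $K_n(F)\to M(F)$ that sends each $K_n(\mathcal O)$ into $M(\mathcal O)$ and commutes with restriction from $\mathcal O$ to $\kappa$. The group $K_n(\mathcal O)$ is generated by symbols with entries in $\mathcal O^\times$.

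**(C) Homotopy modules** (see [B, Appendix A]). The sheaf $M$ is a graded $K_*$-module. Its defining isomorphisms $M_m\cong(M_{m+1})_{-1}$ say that every element of $M(X\times\mathbb G_m)$ is uniquely $b+[u]c$ with $b,c\in M(X)$. Here $u$ is the coordinate of $\mathbb G_m$.

By iteration, every element of $M(\mathbb G_m^N)$ is uniquely a combination of the monomials $[u_{i_1}]\cdots[u_{i_j}]$, where $j\geq 0$ and $i_1<\dots<i_j$, with right coefficients in $M(k)$.

## 3. Three lemmas

### Divided powers

Let $R=K_*(F)/(\delta h)$, and give a central variable $t$ degree $-n$. Let $G$ be the multiplicative group of series in $R[[t]]$ that are homogeneous of degree $0$ and have constant term $1$. It is abelian because $\epsilon^n=1$ in $R$.

**Lemma 1.** *There is a unique homomorphism $\lambda_t=\sum_l\lambda_lt^l\colon K_n(F)\to G$ with $\lambda_t(s)=1+st$ for every symbol $s$.*

*Proof.* Uniqueness holds because symbols generate. For existence, define
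$$f_n=t,\qquad f_{m+1}=\frac{\eta f_m-\rho^{m-1}f_m^2}{(1+\rho^mf_m)^2}\quad(m\ge n).$$
Each $f_m$ is a central series of degree $-m$ without constant term. Moreover $hf_m=0$ for $m>n$. Indeed, if $n=1$ then $h=0$ in $R$, and if $n\ge2$ we use $h\eta=h\rho=0$.

Suppose that $x,y,w\in R$ satisfy
$$xy=\rho^{m-1}w,\qquad xw=yw=\rho^mw.\tag{3}$$
Then
$$\begin{aligned}(1+xf_m)(1+yf_m)(1+wf_{m+1})&=1+(x+y)f_m+\rho^{m-1}wf_m^2+w(1+\rho^mf_m)^2f_{m+1}\\&=1+(x+y+\eta w)f_m .\end{aligned}\tag{4}$$

By the definition in (A), the abelian group $K_n(F)$ is generated by the formal monomials $\eta^{m-n}w$, where $w$ is a word of length $m\ge n$. Its relations are the three ring relations, multiplied by a word $p$ on the left, a word $q$ on the right, and a power of $\eta$. Send
$$\eta^{m-n}w\longmapsto 1+wf_m\in G .$$
We check the three relations.

1. The word $p[a][1-a]q$ is zero in $R$, so the corresponding generator goes to $1$.
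2. Let $x=p[a]q$ and $y=p[b]q$ have length $m$, and let $w=p[a][b]q$. Then (3) holds by (2) and $\epsilon\rho=\rho$. The right side of (4) is $1+p[ab]q\,f_m$, as required.
3. The last relation reads $2\eta^{m-n}pq+\eta^{m+1-n}p[-1]q=0$, where $pq$ has length $m>n$. Take $x=y=pq$ and $w=p[-1]q$. Again (3) holds by (2). The right side of (4) is $1+hxf_m=1$, as required. ∎

The formula $\lambda_t(x+ce)=\lambda_t(x)(1+et)^c$, for $c\in\mathbb Z$, gives the second equality in (1).

We regard $\lambda_0(x)=1$ and $\lambda_1(x)=x$ as elements of $K_*(F)$ itself. Then $\lambda_l(x)a_l\in M(F)$ is defined for every term of an admissible sequence, and it is natural in $F$.

It is an operation by (B). To see this, write $x\in K_n(\mathcal O)$ as $\sum\pm s_i$, with symbols $s_i$ of units. The coefficient of $t^l$ in $\prod(1+s_it)^{\pm1}$ is an integer polynomial in the $s_i$. So $\lambda_l(x)a_l$ lies in $M(\mathcal O)$, and its restriction to $\kappa$ is $\lambda_l(\bar x)a_l$. Being a translate of $\lambda_la_l$, the map $\sigma_la_l$ is an operation too.

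### Removing minus signs

Let $S_r(F)\subset K_n(F)$ be the set of sums of $r$ symbols, with $S_0(F)=\{0\}$. Put
$$X_r(F)=S_r(F)-\lfloor r/2\rfloor e .$$

**Lemma 2.** *The sets $X_r(F)$ increase with $r$, and their union is $K_n(F)$. If $l>r$, then $\sigma_l$ vanishes on $X_r(F)$.*

*Proof.* The sets increase because $0$ and $e$ are symbols. For $x\in S_{l-1}(F)$, the series $\lambda_t(x)$ is a polynomial in $t$ of degree less than $l$. So $\lambda_l$ vanishes on $S_{l-1}(F)$, which means that $\sigma_l$ vanishes on $X_{l-1}(F)$.

It remains to find the union. Expanding $0=[aa^{-1}]$ gives $[a]=-(1+\eta[a])[a^{-1}]$, and hence $[a][-a^{-1}]=0$. Expanding $[a\cdot(-a^{-1})]$ now gives $\rho-[a]=[-a^{-1}]$. Telescoping, we get
$$e-[u_1]\cdots[u_n]=\sum_{i=1}^n[u_1]\cdots[u_{i-1}]\,[-u_i^{-1}]\,\rho^{\,n-i}\ \in S_n(F).$$
Every $x\in K_n(F)$ is a signed sum of symbols, so $x+me\in S_j(F)$ for some $m,j\ge0$. Then $x\in X_r(F)$ for all $r\ge2\max(m,j)$. ∎

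### Operations on sums of $r$ symbols

**Lemma 3.** *For every operation $\psi$ and every $r\ge0$, there is a unique admissible $(b_0,\dots,b_r)$ such that $\psi=\sum_{l\le r}\lambda_lb_l$ on $S_r(F)$ for all $F$.*

*Proof.* Let $T=(\mathbb G_m^n)^r$, with coordinates $u_{ij}$ ordered lexicographically. Put $x_i=[u_{i1}]\cdots[u_{in}]$. Expand
$$z=\psi(x_1+\dots+x_r)\in M(T)$$
in monomials, as in (C).

Substituting $u_{ij}=1$ deletes exactly the monomials containing $[u_{ij}]$. The result is $\psi(\sum_{i'\ne i}x_{i'})$, which does not depend on $j$. So a monomial with nonzero coefficient contains either all or none of $[u_{i1}],\dots,[u_{in}]$. Thus
$$z=\sum_{I\subset\{1,\dots,r\}}x_I\,b_I$$
with unique $b_I\in M(k)$, where $x_I$ is the product of the $x_i$, $i\in I$, in increasing order.

The transposition $\tau$ of the factors $i$ and $i+1$ of $T$ fixes $z$. It sends $x_I$ to $\epsilon^nx_I$ if $I$ contains both $i$ and $i+1$, and to $x_{\tau I}$ otherwise. Comparing coefficients shows that $b_I=b_{|I|}$ depends only on $|I|$, and that $(1-\epsilon^n)b_l=0$ for $l\ge2$. So $(b_l)$ is admissible.

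Pulling $z$ back along the $F$-points of $T$ gives the required formula on $S_r(F)$. Conversely, that formula for $F=k(T)$ gives an expansion of $z$, since $M(T)\subset M(k(T))$. So it determines the $b_l$. ∎

## 4. Proof of the theorem

Let $(a_l)$ be admissible. By Lemma 2, the sum $\sum_l\sigma_la_l$ is finite on each element of $K_n(F)$. By the injectivity in (B), it is finite on each section of $K_n$. So it is an operation.

Conversely, let $\varphi$ be an operation, and fix $r$. Apply Lemma 3 to $\psi(y)=\varphi(y-\lfloor r/2\rfloor e)$. It gives a unique admissible $(b_0,\dots,b_r)$ such that, for all $F$,
$$\varphi(x)=\sum_{j\le r}\lambda_j(y)\,b_j\qquad\text{for }x\in X_r(F),\quad y=x+\lfloor r/2\rfloor e .$$
By (1), $\sigma_l(x)=\lambda_l(y+c_le)$ with $c_l=\lfloor (l-1)/2\rfloor-\lfloor r/2\rfloor$. So for any admissible $(a_0,\dots,a_r)$,
$$\sum_{l\le r}\sigma_l(x)\,a_l=\sum_{j\le r}\lambda_j(y)\Big(a_j+\sum_{j<l\le r}\binom{c_l}{l-j}e^{l-j}a_l\Big).$$
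This change of coefficients is unitriangular. Solving from $j=r$ downwards shows that it is a bijection on admissible tuples. Hence there is a unique admissible $(a_0,\dots,a_r)$ with
$$\varphi=\sum_{l\le r}\sigma_la_l\quad\text{on }X_r(F)\text{ for all }F .$$

Now let $r$ vary. We have $X_{r-1}\subset X_r$, and $\sigma_r$ vanishes on $X_{r-1}$. By uniqueness, the tuple for $r$ extends the tuple for $r-1$. The $X_r(F)$ exhaust $K_n(F)$, so there is a unique admissible infinite sequence with $\varphi=\sum_l\sigma_la_l$ on all fields. By (B), this is an equality of operations. This proves bijectivity.

The map is visibly additive, and right $M(k)$-linear when $M$ is a homotopy algebra. Finally, $\sigma_l$ takes values in degree $nl$. So the degree $d$ component of $\sum_l\sigma_la_l$ is $\sum_l\sigma_l\,(a_l)_{d-nl}$. By injectivity, it vanishes exactly when all the components $(a_l)_{d-nl}$ vanish. This gives the statements on degrees and filtrations. ∎

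## 5. Two complements

Theorem 8.5 of [W] also expresses the inverse map by shifts, and it is phrased for operations on fields that commute with specializations. We recover both points. Neither was used above.

### The inverse map

The shifts $\Delta^\pm\varphi$ of Garrel and Wittich are characterized by
$$\varphi(x\pm s)=\varphi(x)\pm s\,(\Delta^\pm\varphi)(x)$$
for all symbols $s$ over all fields. They are unique, because multiplication by a generic symbol is injective by (B) and (C).

By (2) we have $s^2=es$, so $(1+st)^{-1}=1-st(1+et)^{-1}$. With $\lambda_{-1}=0$, this gives
$$\lambda_l(x+s)=\lambda_l(x)+s\lambda_{l-1}(x),\qquad \lambda_l(x-s)=\lambda_l(x)-s\lambda_{l-1}(x-e).$$
Apply $d$ shifts to $\varphi=\sum_l\sigma_la_l$, of which $q$ are negative. In any order, the result is
$$x\longmapsto\sum_{l\ge d}\lambda_{l-d}\big(x+(\lfloor (l-1)/2\rfloor-q)e\big)\,a_l .$$
This sum is finite at each $x$, since for large $l$ the argument is a sum of $l/2+O(1)$ symbols by Lemma 2.

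Take $x=0$ and $q=\lfloor d/2\rfloor$. For $l>d$ we have $0\le\lfloor (l-1)/2\rfloor-q<l-d$, so the $l$-th term vanishes. What remains is Wittich's formula
$$a_d=\big((\Delta^+)^{\lceil d/2\rceil}(\Delta^-)^{\lfloor d/2\rfloor}\varphi\big)(0).$$

### Operations commuting with specializations

Let $\mathcal O$ be as in (B), with fraction field $F$ and uniformizer $\pi$. Write $\langle u\rangle=1+\eta[u]$, an element of square $1$. We use the standard rules for residues [Mo, F]:

- The residue $\partial^\pi\colon M(F)\to M(\kappa)$ has kernel $M(\mathcal O)$. It commutes with $\eta$ and with extensions of ramification index one.
- For $u\in\mathcal O^\times$, one has $\partial^{u\pi}=\langle\bar u\rangle\partial^\pi$ and $\partial^\pi([u]y)=\epsilon[\bar u]\partial^\pi y$.
- The specialization $\mathrm{sp}^\pi(y)=\langle-1\rangle\partial^\pi([-\pi]y)$ extends the restriction $M(\mathcal O)\to M(\kappa)$. On $K_*(F)$ it is a ring homomorphism with $[\pi^iu]\mapsto[\bar u]$. For $\alpha\in K_*(F)$ and $a\in M(k)$, one has $\mathrm{sp}^\pi(\alpha a)=\mathrm{sp}^\pi(\alpha)a$.

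We claim that the operations are exactly the natural families $K_n(F)\to M(F)$ that commute with all $\mathrm{sp}^\pi$. By the third rule, each $\sum_l\sigma_la_l$ commutes with them. So every operation does, by the theorem.

For the converse we use an argument of Vial [V]. The first two rules and $[-u\pi]=[u]+\langle u\rangle[-\pi]$ give
$$\mathrm{sp}^{u\pi}(y)=\mathrm{sp}^\pi(y)-\langle\bar u\rangle[\bar u]\,\partial^\pi y .$$
Let $\varphi$ commute with all specializations, and let $x\in K_n(\mathcal O)$. Adjoin an indeterminate $u$, and extend the valuation to $F(u)$ with uniformizer $\pi$ and residue field $\kappa(u)$.

The maps $\mathrm{sp}^{u\pi}$ and $\mathrm{sp}^\pi$ agree on $x$, hence on $\varphi(x)$. So $[u]\,\partial^\pi\varphi(x)=0$ in $M(\kappa(u))$, and $\partial^\pi\varphi(x)=0$ by (B) and (C). Thus $\varphi$ sends $K_n(\mathcal O)$ into $M(\mathcal O)$ and commutes with restriction to $\kappa$. It is an operation by (B).
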